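\documentclass[twocolumn,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\em #2}\medskip}

\begin{document}

\title{Feline levitation in unmodified general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been proposed that a cat can tune its passive gravitational mass between 0 and $2m$ at fixed inertial mass $m$, with the help of a new scalar field. We show that Einstein's theory suffices, provided that the cat is very large and very tense. If the principal stresses of a body are at most $w$ times its energy density, its weight in a weak central field is $\kappa$ times the Newtonian value, with the sharp bound $|\kappa-1|\le w/w_*$. A one-dimensional variational problem determines $w_*$, and we prove $0.425<w_*<0.432$. For every $w>w_*$ we construct exact, smooth, static, asymptotically flat spacetimes in which such a body hovers on one side of a planet or black hole, with no strut, charge or spin. For $w\le w_*$, two bodies separated by a plane cannot balance in the weak-field limit. In particular, the Newtonian theorem that such bodies must fall together fails in general relativity under the dominant energy condition. Finally, an exact inequality in the Schwarzschild spacetime limits a domestic cat on Earth to $|\kappa-1|<3\times10^{-14}$.
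\end{abstract}

\maketitle

\section{Introduction}

In 1894, Marey showed the French Academy of Sciences photographs of a cat that was released upside down, without rotation, and landed on its feet \cite{Marey}. The animal appeared to have broken a conservation law. It turned out that mechanics was sound, and that the cat was simply not a rigid body.

On April 1, 2025, Toth raised a graver charge \cite{Toth}. In his Modified Feline Gravitational Dynamics (MOFEGD), a cat of fixed inertial mass in a potential $U$ obeys
\begin{align}
{\bf a}=-\kappa(\psi)\nabla U,\qquad 0\le\kappa\lesssim2,
\label{eq:mofegd}
\end{align}
where $\psi$ is its internal state. Both the law and the range are postulated, and the covariant version introduces a scalar field that violates the weak equivalence principle. The proposal is playful, but it prompts a real question: how much control over its own weight does general relativity already allow a body?

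Small effects are well documented. A body can alter its fall by changing shape \cite{Wisdom} or by steering its quadrupole moment \cite{Harte}, and recent work reaches octupole and hexadecapole order \cite{HarteRamond,Amancio}. Takeuchi \cite{Takeuchi} found a buoyancy-like force on static frames of stressed rods, but concluded that it cannot support them. The idea closest to ours is due to Lynden-Bell and Katz \cite[Sec.~2.5]{LBK}. They asked whether a static source obeying the dominant energy condition (DEC) can repel a static test mass. They pointed to a sheet under extreme tension, which repels as a domain wall does \cite{Vilenkin,IpserSikivie}, and thought it likely that a large ring could hold a finite sheet.

Levitation also runs into the static $n$-body problem. In Newtonian gravity, bodies separated by a plane cannot remain at rest \cite{Beig}. A relativistic analogue has been conjectured, under energy and separation conditions that the conjecture leaves open \cite{BeigSchoen}. It is proved for separation by a totally geodesic surface \cite{BeigSchoen} or by photon spheres \cite{CG}, and for certain axisymmetric bodies \cite{MzH}. The known elastic equilibria place one body in a hollow of the other \cite{AS}. The other asymptotically flat equilibria that we know of use charge, spin, additional fields or naked singularities (e.g., \cite{Manko,Appell,HR}).

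We show that stresses obeying the DEC realize the whole range in (\ref{eq:mofegd}) and more, and we find the best possible range. We then turn the case $\kappa=0$ into exact solutions of Einstein's equations. These answer the question of Lynden-Bell and Katz, and they disprove the version of the static $n$-body conjecture that combines the DEC with separation by a plane.

Section~\ref{sec:background} collects the field equations and a fact from elasticity. Section~\ref{sec:weight} derives the range of $\kappa$. Section~\ref{sec:GR} constructs the exact solutions and proves that their stress threshold is sharp in weak fields. Section~\ref{sec:small} treats cats of ordinary size, and Section~\ref{sec:summary} discusses what remains open.

\section{Background}
\label{sec:background}

We set Newton's constant and the speed of light to 1. For symmetric matrices, $|S|$ is the largest absolute eigenvalue and $|E|_1$ is the sum of the absolute eigenvalues, so that $|S\cdot E|\le|S||E|_1$. We use spherical coordinates $(r,\theta,\phi)$ and cylindrical coordinates $(\varpi,\phi,z)$, and abbreviate $c=\cos\theta$, $s=\sin\theta$. ``Axisymmetric'' includes invariance under $\phi\to-\phi$. Integrals with no measure shown are over Euclidean volume.

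Matter with energy density $\rho\ge0$ and principal stresses $p_i$ has {\em stress ratio at most $w$} if
\begin{align}
|p_i|\le w\rho,\qquad i=1,2,3.
\label{eq:w}
\end{align}
For matter at rest, the DEC is the case $w=1$.

A static metric can be written as
\begin{align}
ds^2=-e^{2U}dt^2+e^{-2U}\gamma_{ij}dx^idx^j.
\end{align}
With $\mu=e^{-2U}\rho$ and $S_{ij}=T_{ij}$, Einstein's equations are \cite{AS}
\begin{align}
\Delta_\gamma U&=4\pi(\mu+\tr_\gamma S),\label{eq:E1}\\
G_{ij}[\gamma]&=2\partial_iU\partial_jU-\gamma_{ij}|dU|_\gamma^2+8\pi S_{ij},\label{eq:E2}
\end{align}
and (\ref{eq:w}) becomes $|S|_\gamma\le w\mu$. The Bianchi identity gives
\begin{align}
D^jS_{ij}=-(\mu+\tr_\gamma S)\partial_iU,
\label{eq:bianchi}
\end{align}
where $D$ is the connection of $\gamma$. Near flat space,
\begin{align}
G[\delta+\epsilon h]&=\tfrac12\epsilon\inc h+O(\epsilon^2),\label{eq:lin}\\
(\inc h)_{ij}&=\varepsilon_{ikl}\varepsilon_{jmn}\partial_k\partial_mh_{ln}.\nonumber
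\end{align}
The operator $\inc$ is formally self-adjoint, and $\inc h$ is divergence free.

A {\em self-stress} is a smooth, compactly supported, symmetric field $S$ on flat space with $\partial_jS_{ij}=0$. Since $S_{ij}=\partial_k(x_jS_{ik})$, it satisfies von Laue's identity $\int S_{ij}=0$. Stress gravitates, as (\ref{eq:E1}) shows \cite{Tolman}, but a self-stress adds nothing to the total mass. It can only redistribute the source.

We need Beltrami's classical representation \cite{Gurtin} in the following form: a self-stress supported in a convex open set $\Omega$ can be written as
\begin{align}
S=\inc\Phi,
\label{eq:beltrami}
\end{align}
with $\Phi$ smooth, symmetric and compactly supported in $\Omega$. Indeed, the Poincar\'e lemma with compact supports gives $S_{ij}=\varepsilon_{jkl}\partial_kA_{il}$. The symmetry of $S$ says that $\partial_i(A_{il}-\delta_{il}\tr A)=0$, so the same lemma gives $A_{il}-\delta_{il}\tr A=\varepsilon_{ipq}\partial_pC_{lq}$. Substituting and taking the symmetric part yields (\ref{eq:beltrami}) with $\Phi=\sym C$.

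\section{The weight of a stressed cat}
\label{sec:weight}

Place a spherical planet of mass $M$ at the origin, and a test cat outside it in the half-space $\mathbb H=\{z>0\}$. In this section we work to first order in $M$, so that $\gamma=\delta$, $U=-M/r$ and
\begin{align}
\partial_zU=Mf,\qquad f=z/r^3.
\end{align}
At zeroth order the cat is at rest: $T^{tt}=\rho({\bf x})$, $T^{ti}=0$, $T^{ij}=S_{ij}$. Conservation requires only that $S$ be a self-stress at each instant. Its time dependence is arbitrary, and it affects neither $\rho$ nor the inertial mass $m=\int\rho$.

The exact identity $\partial_a(\sqrt{-g}\,T^a{}_z)=\frac12\sqrt{-g}\,T^{ab}\partial_zg_{ab}$ gives the rate of change of vertical momentum,
\begin{align}
\frac{d}{dt}\int\sqrt{-g}\,T^t{}_z=-M\int f\,(\rho+\tr S).
\end{align}
The Newtonian weight of the same energy distribution is $M\int f\rho$. The factor in (\ref{eq:mofegd}) is therefore
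\begin{align}
\kappa=1+\frac{\int f\tr S}{\int f\rho}.
\label{eq:kappa}
\end{align}
This leads us to define
\begin{align}
\eta=\sup_S\frac{|\int f\tr S|}{\int f|S|}\le3,\qquad w_*=\frac1\eta,
\label{eq:eta}
\end{align}
where $S$ runs over nonzero self-stresses supported in $\mathbb H$. Averaging over rotations and reflections about the axis preserves the numerator and does not increase the denominator, so axisymmetric $S$ suffice.

\result{1}{A cat of stress ratio at most $w$ has $|\kappa-1|\le w/w_*$. For each $0<K<w/w_*$ there is such a cat, with fixed $\rho$ and stress $\psi S$, whose $\kappa$ covers $[1-K,1+K]$ as $\psi$ ranges over $[-1,1]$. The constant is given by (\ref{eq:dual}) below, and
\begin{align}
2.316<\eta\le\tfrac{54}{23},\qquad 0.425<w_*<0.432.
\label{eq:bounds}
\end{align}}

Under the DEC, a single cat can thus cover $-1.3\le\kappa\le3.3$. The range is symmetric about 1 because a self-stress can be reversed. A cat that can make itself weightless can therefore also double its weight, which accounts for the two endpoints chosen in \cite{Toth}.

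The bound on $\kappa$ is immediate from (\ref{eq:kappa}) and (\ref{eq:eta}). For the second claim, choose $S$ with $-\int f\tr S>(K/w)\int f|S|$, and then a smooth $\rho\ge|S|/w$ close to $|S|/w$ in $L^1$. The work lies in evaluating $\eta$.

\medskip{\em An example.} Take the sheet and ring of \cite{LBK}: a horizontal disk of radius $a$ under unit tension, whose rim carries the compression $a$. Let the rim lie at polar angle $\theta$. The integral of $f$ over the disk is the solid angle $2\pi(1-c)$, and the rim contributes $2\pi s^2c$. Hence
\begin{align}
\frac{-\int f\tr S}{\int f|S|}=\frac{2(1-c)-s^2c}{(1-c)+s^2c}=\frac{2-c-c^2}{1+c+c^2}.
\label{eq:drum}
\end{align}
Since $f$ is harmonic, smoothing with a radial kernel does not lower this ratio. It exceeds 1 when $c<(\sqrt3-1)/2$, which holds for $\theta\ge68.6^\circ$, and it tends to 2 as $c\to0$. A drum is therefore enough for levitation under the DEC, although it is not optimal.

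\medskip{\em Reduction to one dimension.} We use the duality between stresses and virtual displacements that goes back to Michell's theory of optimal frames \cite{Michell}. For locally Lipschitz functions $P(\theta)$, $W(\theta)$ on $(0,\pi/2)$, put
\begin{align}
\xi=r^{-1}\big[(c-P){\bf e}_r+(W-2s){\bf e}_\theta\big].
\label{eq:xi}
\end{align}
Then $f\delta+\sym\nabla\xi=r^{-2}E$, where the nonzero orthonormal components of $E$ are
\begin{align}
E_{rr}&=P,&E_{r\theta}&=\tfrac12(3s-2W-P'),\nonumber\\
E_{\theta\theta}&=W'-P,&E_{\phi\phi}&=W\cot\theta-P.
\label{eq:E}
\end{align}
We claim that
\begin{align}
\eta=\min_{P,W}\ \operatorname*{ess\,sup}_{0<\theta<\pi/2}\frac{|E|_1}{\cos\theta}.
\label{eq:dual}
\end{align}

Suppose first that $|E|_1\le\eta'c$. Then $|P|\le\eta'c$, $|W|\le\eta's$, and $P'$ and $W'$ are bounded. So $\xi$ is locally Lipschitz in $\mathbb H$, including on the axis. For a self-stress, $\int S\cdot\nabla\xi=0$, whence
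\begin{align}
\Big|\int f\tr S\Big|=\Big|\int r^{-2}S\cdot E\Big|\le\eta'\int f|S|.
\end{align}
Thus $\eta\le\eta'$.

Conversely, the Hahn--Banach theorem in $L^1(f\,d^3x)$ supplies a measurable symmetric field $Y$ with $|Y|_1\le\eta f$ and $\int S\cdot Y=\int f\tr S$ for all self-stresses in $\mathbb H$. Such fields form a convex, weak-$*$ compact set, which is preserved by the commuting dilations $Y({\bf x})\to\lambda^2Y(\lambda{\bf x})$. The Markov--Kakutani theorem gives a fixed point, and averaging makes it axisymmetric.

Taking $S=\inc\Phi$ shows that $\inc(Y-f\delta)=0$. Saint-Venant's theorem states that an $L^2$ symmetric field with vanishing $\inc$ on a simply connected bounded Lipschitz domain is $\sym\nabla\xi$ for some $\xi\in H^1$, unique up to an infinitesimal rigid motion \cite{Ciarlet}. Exhausting $\mathbb H$ by balls, we get $Y-f\delta=\sym\nabla\xi$ with $\xi\in H^1_{\rm loc}$, which we may average to be axisymmetric.

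Now $\lambda\xi(\lambda{\bf x})-\xi({\bf x})$ is an axisymmetric rigid motion, say $\beta(\lambda){\bf e}_z$. Dilations commute, so $(\lambda-1)\beta(\lambda')=(\lambda'-1)\beta(\lambda)$, and $\beta=\beta_0(\lambda-1)$. After subtracting $\beta_0{\bf e}_z$, the field $\xi$ is homogeneous of degree $-1$ and has the form (\ref{eq:xi}). It satisfies $|E|_1\le\eta c$, which also makes $P$ and $W$ Lipschitz. This proves (\ref{eq:dual}).

\medskip{\em The lower bound.} Let $\tau=1/\sqrt2$, and let $Z$ be the symmetric matrix with nonzero components
\begin{align}
Z_{rr}&=2c+\tau s,&Z_{r\theta}&=s,\nonumber\\
Z_{\theta\theta}&=2c,&Z_{\phi\phi}&=2c+2\tau s.
\end{align}
Its eigenvalues are $2c+2\tau s$ (twice) and $2c-\tau s$, so $|Z|=2c+2\tau s$. From (\ref{eq:E}),
\begin{align}
se^{\tau\theta}Z\cdot E=3s^3e^{\tau\theta}+\frac{d}{d\theta}\big[e^{\tau\theta}(2scW-s^2P)\big].
\end{align}
For a minimizer of (\ref{eq:dual}), the bracket vanishes at both ends, and so
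\begin{align}
3\int_0^{\pi/2}\!\!s^3e^{\tau\theta}d\theta\le\eta\int_0^{\pi/2}\!\!(2c+2\tau s)sc\,e^{\tau\theta}d\theta.
\end{align}
With $L=\tau e^{\pi\tau/2}<2.15$, the left side is $(30L+24)/19$ and the integral on the right is $(44L+20)/57$. Their ratio decreases with $L$, so
\begin{align}
\eta\ge\frac{9(5L+4)}{22L+10}>\frac{132.75}{57.3}>2.316.
\end{align}

\medskip{\em The upper bound.} In (\ref{eq:E}), take
\begin{align}
P=\tfrac{3}{92}\,cA,\qquad W=\tfrac{3}{92}\,s\,(55+10c^2-5c^3+4c^4),
\end{align}
with $A$ as below. Then
\begin{align}
(E_{rr},E_{\theta\theta},E_{\phi\phi},E_{r\theta})=\tfrac{3}{92}\,c\,(A,B,C,sQ),
\end{align}
where
\begin{align}
A&=18+15c+24c^2-25c^3+24c^4,\nonumber\\
B&=17-10c^2+5c^3-4c^4,\nonumber\\
C&=37-15c-14c^2+20c^3-20c^4,\nonumber\\
Q&=15+26c-45c^2+56c^3.
\end{align}
On $0\le c\le1$ we have $B\ge3$ and $C\ge8$. Substituting $c=x/(1+x)$ with $x\ge0$ gives
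\begin{align}
(1+x)^8&(AB-s^2Q^2)\nonumber\\
={}&81+x(123-280x+1228x^2)\nonumber\\
&+x^4(3283+173x+132x^2+24x^3)\nonumber\\
&+28x^4(4x^2-6x-3)^2.
\end{align}
This is positive, because $280^2<4\cdot123\cdot1228$. Hence $E$ is positive definite. Since $A+B+C=72$, we get $|E|_1=\tr E=\frac{54}{23}c$. This completes the proof of (\ref{eq:bounds}) and of Result~1.

\section{The self-gravitating cat}
\label{sec:GR}

A weight that vanishes to first order does not yet amount to an equilibrium. We now let both bodies gravitate and solve the full equations.

By a {\em separated weak-field family} we mean smooth solutions of (\ref{eq:E1})--(\ref{eq:E2}) on $\mathbb R^3$, defined at least along a sequence $\epsilon\to0$, with two properties:
\begin{itemize}
\item $(U,\gamma-\delta)/\epsilon$ converges in $C^2_{\rm loc}$ to a limit $(u,h)$, with $u\to0$ at infinity.
\item The matter is supported in two fixed compact sets lying strictly on opposite sides of a plane, and the limit of $\mu/\epsilon$ is not identically zero on either.
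\end{itemize}
No symmetry is assumed.

\result{2}{(a) A separated weak-field family of stress ratio at most $w$ exists if and only if $w>w_*$.

(b) For $w>w_*$, it can be chosen to be asymptotically flat and to exist for all small $\epsilon>0$, with $|p_i|<w\rho$ throughout two round open balls and exact vacuum elsewhere.

(c) For $w>w_*$, there are also such solutions with one ball replaced by a nondegenerate black hole. There are one-ball solutions that repel a test particle at rest at some point outside the ball.}

We first carry out the construction, assuming $w>w_*$, and then prove the converse.

\medskip{\em The sources.} Since $w\eta>1$, there is an axisymmetric self-stress $\Sigma$ in $\mathbb H$ with
\begin{align}
\int f\,\big(|\Sigma|/w+\tr\Sigma\big)<0.
\end{align}
Enclose its support in a ball $B_2$, centered on the axis, whose closure lies in $\mathbb H$. Write $\Sigma=\inc\Phi$ as in (\ref{eq:beltrami}), with $\Phi$ supported in $B_2$ and averaged to be axisymmetric. Let $B_1$ be a ball about the origin, small enough that a horizontal plane strictly separates the two balls.

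For $a=1,2$, let $b_a$ be a smooth function that is positive exactly on $B_a$, depends only on the distance from its center, and decreases with that distance. Put $\mu_1=b_1$ and $\mu_2=\mu_0+b_2$. Here $\mu_0\ge|\Sigma|/w$ is smooth, axisymmetric and compactly supported in $B_2$. Taking $\mu_0-|\Sigma|/w$ and $b_2$ small in $L^1$, we arrange that
\begin{align}
\int f\mu_2>0>\int f\,(\mu_2+\tr\Sigma).
\label{eq:signs}
\end{align}
There is then a $\psi\in(0,1)$ for which
\begin{align}
\sigma_2=\mu_2+\psi\tr\Sigma\quad\text{satisfies}\quad\int f\sigma_2=0.
\label{eq:balance}
\end{align}
Put $\sigma_1=\mu_1$. Let $u_a$ be the decaying solution of the flat equation $\Delta u_a=4\pi\sigma_a$, and set
\begin{align}
u=u_1+u_2,\qquad U=\epsilon u.
\end{align}

\medskip{\em The metric.} Consider Weyl's form
\begin{align}
\gamma_k=e^{2k}(d\varpi^2+dz^2)+\varpi^2d\phi^2.
\end{align}
With subscripts on $U$ denoting derivatives, define
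\begin{align}
\omega&=\varpi(U_\varpi^2-U_z^2)\,d\varpi+2\varpi U_\varpi U_z\,dz,\\
d\omega&=2\varpi U_z\Delta U\,d\varpi\wedge dz.\label{eq:domega}
\end{align}
In terms of $\alpha=dk-\omega$, equations (\ref{eq:E1})--(\ref{eq:E2}) for $\gamma_k$ read
\begin{align}
&4\pi(\mu+\tr_\gamma S)=e^{-2k}\Delta U,\nonumber\\
&8\pi S_{\varpi\varpi}=-8\pi S_{zz}=\alpha_\varpi/\varpi,\qquad8\pi S_{\varpi z}=\alpha_z/\varpi,\nonumber\\
&8\pi S_{\phi\phi}=\varpi^2e^{-2k}(\partial_\varpi\alpha_\varpi+\partial_z\alpha_z+2\varpi U_\varpi\Delta U),
\label{eq:weyl}
\end{align}
and the other components vanish. Outside the balls we need $\alpha=0$. The delicate region is just inside their surfaces, where the density tends to zero and must still dominate the stress.

Choose smaller concentric balls $B_a'$, with $B_2'$ containing the supports of $\Phi$ and $\mu_0$. In the shell $B_a\setminus B_a'$ we have $\sigma_a=b_a$. Using polar coordinates $(R,\vartheta)$ about the center of $B_a$, we prescribe there
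\begin{align}
\alpha&=-8\pi\epsilon^2I\sin\vartheta\,d\vartheta,\nonumber\\
I(R,\vartheta)&=\int_R^\infty R'^2\,b_a(R')\,\partial_zu(R',\vartheta)\,dR'.
\end{align}
This extends smoothly by zero outside the balls. Since $d\varpi\wedge dz=-R\,dR\wedge d\vartheta$, equation (\ref{eq:domega}) gives $d(\omega+\alpha)=0$. Because $b_a$ decreases, $|I|+|\nabla I|\le C_0b_a$, where $C_0$ denotes constants independent of $\epsilon$. Also, $\sin\vartheta=\varpi/R$. Therefore
\begin{align}
|\alpha|/\varpi+|\partial_\varpi\alpha_\varpi+\partial_z\alpha_z|\le C_0\epsilon^2b_a.
\label{eq:shell}
\end{align}

The form $\omega+\alpha$ is smooth and closed on the simply connected exterior of $B_1'\cup B_2'$ in $\mathbb R^3$, and it is $O(r^{-3})$ at infinity. It therefore equals $dk$ for a smooth axisymmetric function $k=O(r^{-2})$, which is proportional to $\epsilon^2$.

The axis is regular precisely where $k=0$. Both $\omega$ and $\alpha$ vanish on the axis, so $k$ is constant on each of its three pieces, and zero on the two unbounded ones. To reach the middle piece we follow Bach and Weyl \cite{BachWeyl} and integrate along a meridian of $\partial B_2$. By Stokes' theorem,
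\begin{align}
k_{\rm middle}=-4\epsilon^2\int\sigma_2\,\partial_zu.
\label{eq:strut}
\end{align}
The self-force $\int\sigma_2\partial_zu_2$ is zero, since its kernel is antisymmetric. On $B_2$ we have $\partial_zu_1=f\int\mu_1$. Thus (\ref{eq:balance}) gives $k_{\rm middle}=0$ exactly, for every $\epsilon$.

Now take concentric balls $B_a''$ strictly between $B_a'$ and $B_a$. Multiply $k$ by a fixed axisymmetric cutoff that vanishes near the closures of the $B_a'$ and equals 1 outside the $B_a''$. The resulting $k$ is smooth on $\mathbb R^3$, axisymmetric and zero on the axis. Hence $k/\varpi^2$ is smooth, and so is $\gamma_k=\delta+(e^{2k}-1)(d\varpi^2+dz^2)$. Our solution is
\begin{align}
U=\epsilon u,\qquad\gamma=\gamma_k+16\pi\epsilon\psi\Phi,
\label{eq:solution}
\end{align}
with $\mu$ and $S$ defined by (\ref{eq:E1})--(\ref{eq:E2}). For small $\epsilon$, the metric $\gamma$ is positive definite. The spacetime is asymptotically flat, with mass $\epsilon\int(\mu_1+\mu_2)>0$.

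\medskip{\em The energy condition.} There are three regions to check.

Outside $B_1\cup B_2$, we have $\Delta U=0$ and $\alpha=0$, so (\ref{eq:weyl}) gives exact vacuum.

In the shell $B_a\setminus B_a''$, equations (\ref{eq:weyl}) and (\ref{eq:shell}) give $|S|_\gamma\le C_0\epsilon^2b_a$, and then $\mu\ge\epsilon b_a/2$ for small $\epsilon$.

On the closure of $B_a''$, equation (\ref{eq:lin}) gives, uniformly,
\begin{align}
S=\epsilon\psi\Sigma+O(\epsilon^2),\qquad\mu=\epsilon\mu_a+O(\epsilon^2).
\end{align}
There, $w\mu_a-\psi|\Sigma|\ge wb_a$, which has a positive minimum.

Hence $|S|_\gamma<w\mu$ throughout both balls when $\epsilon$ is small. This proves (b), and with it the existence half of (a).

\medskip{\em Black holes and repulsion.} Replace $\epsilon u_1$ by the Weyl potential of a Schwarzschild hole of mass $\epsilon$,
\begin{align}
U_H=-\frac12\int_{-\epsilon}^{\epsilon}\frac{d\zeta}{|{\bf x}-\zeta{\bf e}_z|},
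\end{align}
and remove the rod $\varpi=0$, $|z|\le\epsilon$ in place of $B_1'$. On the closure of $B_2$, $U_H/\epsilon\to-1/r$ with all derivatives. By (\ref{eq:signs}), for small $\epsilon$ we can choose $\psi\in(0,1)$ so that
\begin{align}
0=\int\sigma_2\,\partial_zU_H=\tfrac12\big[u_2(-\epsilon{\bf e}_z)-u_2(\epsilon{\bf e}_z)\big].
\label{eq:poles}
\end{align}
Then (\ref{eq:strut}) again gives $k=0$ on the axis. In the shell of $B_2$, $k$ is obtained by integrating $\omega+\alpha=O(\epsilon^2)$ from the axis, so all the estimates in $B_2$ persist.

Geroch and Hartle \cite{GH} proved the following. If an axisymmetric function is harmonic near the rod and takes equal values at its two ends, then adding it to $U_H$ gives a Weyl vacuum metric, with regular axis, that extends smoothly through a nondegenerate horizon. Equation (\ref{eq:poles}) is exactly their condition.

For a single ball, set $\sigma_1=0$ and $\psi=1$. Both pieces of the axis are now unbounded, so no balance condition is needed, and the rest of the construction is unchanged. At the origin, (\ref{eq:signs}) gives $\partial_zU=-\epsilon\int f\sigma_2>0$. A particle released there accelerates toward negative $z$, away from a body that lies entirely in $z>0$. This proves (c).

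\medskip{\em The converse.} Suppose that a separated weak-field family has stress ratio at most $w\le w_*$. Take the plane to be $z=0$, with body 1 below it and body 2 above.

By (\ref{eq:E1}), (\ref{eq:E2}) and (\ref{eq:lin}), the fields $(\mu,S)/\epsilon$ converge uniformly on body $a$ to continuous limits $(\mu_a,\Sigma_a)$. These satisfy
\begin{align}
\inc h&=16\pi(\Sigma_1+\Sigma_2),\qquad|\Sigma_a|\le w\mu_a,\nonumber\\
\Delta u&=4\pi(\sigma_1+\sigma_2),\qquad\sigma_a=\mu_a+\tr\Sigma_a.
\end{align}
The supports are disjoint, so each $\Sigma_a$ is divergence free as a distribution. As before, $u=u_1+u_2$, where $u_a$ is the Newtonian potential of $\sigma_a$.

Contract (\ref{eq:bianchi}) with $\partial_z$ and integrate by parts over $z>0$, using the volume element of $\gamma$. Dividing by $\epsilon^2$ and passing to the limit gives
\begin{align}
\int\sigma_2\,\partial_zu=\frac12\int\Sigma_2\cdot\partial_zh.
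\label{eq:force}
\end{align}
The right side is zero. It is enough to check this after mollifying $h$ and the $\Sigma_a$ with a common kernel of small support. Then $\Sigma_2=\inc\Phi$, with $\Phi$ compactly supported in $\mathbb H$, and
\begin{align}
\int\Sigma_2\cdot\partial_zh=\int\Phi\cdot\partial_z\inc h=16\pi\int\Phi\cdot\partial_z\inc\Phi.
\end{align}
This vanishes because $\partial_z\inc$ is formally skew-adjoint.

We now show that the left side of (\ref{eq:force}) is positive. For ${\bf y}$ in the plane $z=0$, let
\begin{align}
g_a({\bf y})=\int\sigma_a({\bf x})\frac{|z|}{|{\bf x}-{\bf y}|^3}\,d^3x.
\end{align}
The kernel is a translate of $f$, reflected in the case $a=1$. Inequality (\ref{eq:eta}) extends to the $\Sigma_a$ by mollification, and gives
\begin{align}
g_a({\bf y})\ge(1-w\eta)\int\mu_a\frac{|z|}{|{\bf x}-{\bf y}|^3}\,d^3x\ge0.
\end{align}
Each $g_a$ is real analytic. By von Laue's identity, $\int g_a\,d^2y=2\pi\int\mu_a>0$. Hence $g_a>0$ almost everywhere.

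Finally, $f/2\pi$ is the Poisson kernel of $\mathbb H$, and $\partial_zu_1$ is a decaying harmonic function in $\mathbb H$ with boundary value $g_1$. Dropping the self-force, we obtain
\begin{align}
\int\sigma_2\,\partial_zu=\frac1{2\pi}\int g_1g_2\,d^2y>0.
\end{align}
This contradicts (\ref{eq:force}) and completes the proof of Result~2.

\section{The domestic cat}
\label{sec:small}

Our levitating cat is comparable in size to its distance from the center of the planet. Could a smaller animal do as well by moving its limbs? The following answer needs neither a weak field nor a multipole expansion.

Consider the Schwarzschild exterior $r>2M>0$, with $N=\sqrt{1-2M/r}$. A {\em free test body} is a nonzero, smooth, conserved, spatially compact $T^{ab}$ that obeys the DEC. Static observers measure an energy density $\rho$, a momentum density ${\bf J}$ and a stress $S$. The DEC gives $|{\bf J}|\le\rho$ and $|S|\le\rho$. With $dV$ the proper volume, the energy ${\cal E}=\int N\rho\,dV>0$ is constant.

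As in \cite{GerochJang,Harte}, we measure momentum against an approximate Killing field. For a time-independent spatial vector field $X$, put $\Pi=\int{\bf J}\cdot X\,dV$. Conservation gives
\begin{align}
\frac{d\Pi}{dt}=\int N\big[-\rho\,X(\ln N)+S\cdot\sym\nabla X\big]dV,
\label{eq:Pi}
\end{align}
where $\nabla$ now belongs to the physical spatial metric. The first term is minus the weight of the energy distribution. We define $\kappa$ as the ratio of $d\Pi/dt$ to that term.

For a constant $j$, let $q=(1+2j)(1-c)$ and
\begin{align}
X_j=\big[c+(1-N)q\big]{\bf e}_r-\big[1-j(1-N)\big]s\,{\bf e}_\theta.
\end{align}
This field is the unit vertical on the axis $\theta=0$, and it reduces to $\partial_z$ as $M\to0$. For the cats of Section~\ref{sec:weight}, the new $\kappa$ reduces to (\ref{eq:kappa}) in that limit.

\result{3}{No free test body, whatever its internal motion, can remain forever in a compact subset of the cone $\cos\theta\ge3/4$, $r>2M$. Moreover, with $X=X_1$, a body in $\theta<\pi/2$ satisfies at every instant
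\begin{align}
|\kappa-1|\le\max_{\rm body}\frac{9(1-c)+3\nu s}{c},\qquad\nu=\frac{1-N}{1+N}.
\label{eq:small}
\end{align}}

To prove this, write $X=X_r{\bf e}_r+X_\theta{\bf e}_\theta$ and $e=\sym\nabla X$. The nonzero orthonormal components are
\begin{align}
e_{rr}&=N\partial_rX_r,\nonumber\\
e_{\theta\theta}&=(\partial_\theta X_\theta+NX_r)/r,\nonumber\\
e_{\phi\phi}&=(X_\theta\cot\theta+NX_r)/r,\nonumber\\
2e_{r\theta}&=N\partial_rX_\theta+(\partial_\theta X_r-NX_\theta)/r.
\end{align}
We have $N\partial_r=(M/r^2)\partial_N$ and $r/M=2/(1-N^2)$. In units of $M/r^2$, the field $X_j$ therefore has
\begin{align}
e_{rr}&=-q,\qquad2e_{r\theta}=3j\nu s,\nonumber\\
e_{\theta\theta}&=e_{\phi\phi}=(j-1)(1+\nu)c+(1-\nu)q,\nonumber\\
X_j(\ln N)&=c+\frac{1-N}{N}(c+q)\ge c+2\nu(c+q),
\end{align}
where $0<\nu<1$. By the triangle inequality, $|e|_1\le q+2|e_{\theta\theta}|+3j\nu s$.

For $j=1$, this gives $|e|_1\le9(1-c)+3\nu s$, while $X_1(\ln N)\ge c$. Inequality (\ref{eq:small}) follows from (\ref{eq:Pi}) and $|S|\le\rho$.

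For $j=\frac12$, we have $2e_{\theta\theta}=4-5c-\nu(4-3c)$. Considering its two possible signs, we find that $X(\ln N)-|e|_1$ is at least the smaller of
\begin{align}
&8c-6+\nu\big(8-5c-\tfrac32s\big),\nonumber\\
&2(1-c)+\nu\big(c-\tfrac32s\big).
\end{align}
The first is positive for $c\ge3/4$. The second is at least $\nu(2-c-\frac32s)$, which is positive because $c+\frac32s\le\sqrt{13}/2<2$.

On a compact subset of the cone, (\ref{eq:Pi}) thus gives $d\Pi/dt\le-a_0{\cal E}$, with $a_0>0$ depending only on that subset. But $|\Pi|\le{\cal E}\max(|X|/N)$ there. The body must leave within the time $2\max(|X|/N)/a_0$. This proves Result~3.

Model the Earth's field as Schwarzschild, and let a falling cat stay within half a meter of a vertical line. Then $\theta<8\times10^{-8}$ and $\nu<4\times10^{-10}$, so (\ref{eq:small}) gives
\begin{align}
|\kappa-1|<3\times10^{-14}.
\end{align}

\section{Discussion}
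\label{sec:summary}

The variable weight of MOFEGD is already present in Einstein's theory. The internal state is a self-stress, the inertial mass stays fixed, and the range of $\kappa$ follows from the energy condition. The equivalence principle survives, because by (\ref{eq:small}) the effect disappears as the body shrinks.

The mechanism requires $\rho+p_1+p_2+p_3<0$ somewhere, and so violates the strong energy condition. A single rod obeying the DEC has $|\tr S|\le\rho$, so (\ref{eq:kappa}) confines a frame of rods to $0\le\kappa\le2$. This is consistent with the negative conclusion of \cite{Takeuchi}. To go beyond that range, matter must carry large stresses in more than one direction at once.

For the static $n$-body problem, Result~2 shows that the DEC cannot play the role that positive density plays in Newton's theory. For small $\epsilon$, the two bodies in (\ref{eq:solution}) are strictly convex in the physical metric, and the plane between them has second fundamental form $O(\epsilon)$. The theorem of Beig and Schoen \cite{BeigSchoen} excludes the case in which this form is zero. Our solutions show that ``zero'' cannot be replaced by any fixed positive tolerance.

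Several limitations remain. Our matter is specified by a conserved stress-energy tensor that obeys an energy condition. We have supplied no constitutive law and make no claim of stability. The equilibria are exact, but the switching between weights is treated only to first order in the field, and the necessity of $w>w_*$ is proved only for weak-field families. We have not found a closed form for $w_*$. Nor have we located the narrowest cone that admits levitation: Result~3 excludes half-angles up to $41.4^\circ$, while the drum (\ref{eq:drum}) succeeds in a weak field at $68.6^\circ$. The quantum proposals of \cite{Toth} are not addressed.

A house cat seen hovering in a vacuum would therefore still call for physics beyond gravity. A sufficiently tense cat of planetary size would not.

\end{document}
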